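\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Spanning surfaces with prescribed denominators]{Spanning surfaces with prescribed denominators in link exteriors in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30, 57Q35}
\keywords{Spanning surface, nonintegral slope, multibranched surface, Thurston norm.}

\begin{abstract}
For positive integers $p=(p_1,\dots,p_N)$, let $g(p)$ be the least genus of a spanning surface with boundary slopes of the form $a_i/p_i$, taken over all $N$-component links in $\mS^3$. Finding $g(p)$ is an embedding problem of Matsuzaki and Ozawa and, for $N=3$, a question of Eudave-Mu\~noz and Ozawa. Valdez-S\'anchez recently found the triples with $g(p)=0$.

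We treat every genus and every number of components. The genus $g(p)$ is shown to be polynomially equivalent to an arithmetic invariant of $p$. On triples it takes every value, and it typically grows linearly with the $p_i$. For random denominators $p_i\leq H$, incompressible planar spanning surfaces appear at the sharp threshold $N=\log_3H$. Finally, deciding whether $g(p)=0$ is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a link $L=K_1\sqcup\cdots\sqcup K_N\subset\mS^3$ and its exterior $X_L$. By a {\it spanning surface} we mean a connected, orientable, properly embedded surface $F\subset X_L$ that meets each torus $\partial N(K_i)$ in a single circle. If $F$ has genus $g$ and these circles have slopes $a_i/p_i$ with $p_i\geq1$, then $F$ is {\it of type} $X_g(p)$, where $p=(p_1,\dots,p_N)$. The type $X_g(p)$ is {\it geometrically realizable} if such a surface exists for some link. Equivalently, $\mS^3$ contains the multibranched surface obtained from a genus $g$ surface by wrapping its $i$th boundary component $p_i$ times around a circle, for each $i$.

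Handles can always be added, so the realizable types are described by one number,
\[
g(p)=\min\{g \ | \ X_g(p)\text{ is geometrically realizable}\}\in\{0,1,\dots,\infty\}.
\]
Homology forces $\gcd(p)=1$ when $g(p)$ is finite. S.~Matsuzaki and M.~Ozawa \cite[p.~631]{MO} asked about the converse, and M.~Eudave-Mu\~noz and M.~Ozawa \cite[Question 1.5]{EO} asked for the least genus when $N=3$. Together their questions read:

\medskip
{\bf Problem:} If $\gcd(p)=1$, what is $g(p)$?

\medskip
The study in \cite{EO} belongs to an attempt to extend to links the theorem of C.~Gordon and J.~Luecke \cite{GL} on planar surfaces with nonintegral slope. It is proved there that $g(p)$ is finite for $N=3$, and the spanning pants with all $p_i\geq2$ in nonhyperbolic link exteriors are described. L.~G.~Valdez-S\'anchez \cite{VS} classified those in hyperbolic link exteriors. He deduced \cite[Theorem 1.2]{VS} that a triple with all $p_i\geq2$ has $g(p)=0$ iff, after reordering,
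\begin{equation}\label{vs}
|p_1XY-p_2X+p_3Y|=1\ \text{ for some }X,Y\in\mZ,\qquad\text{or}\qquad p_1\equiv\pm1\bmod p_2 .
\end{equation}
His proof uses genus two Heegaard splittings and is special to the case $g=0$, $N=3$. As far as we know, no tuple with $\gcd(p)=1$ had been shown to satisfy $g(p)\geq2$.

\medskip
Our first result determines $g(p)$ for every tuple, up to a polynomial, by arithmetic alone. We manipulate symbols $(m,a)_I$, where $m,a\in\mZ$ and $I\subseteq\{1,\dots,N\}$, by the rules below. The sets $I,J$ are always disjoint.
\begin{enumerate}
\item[(R0)] The symbols $(0,a)_\emptyset$ are given, as are the symbols $(\pm p_i,a)_{\{i\}}$ with $\gcd(p_i,a)=1$.
\item[(R1)] From $(m,a)_I$ obtain $(m,a+km)_I$ for any $k\in\mZ$.
\item[(R2)] From $(m,a)_I$ and $(m',d)_J$ obtain $(m+qm',a+sm')_{I\sqcup J}$, provided $J\neq\emptyset$ and $q,s$ are coprime integers with $d=qa-sm$. This costs $|d|$.
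\item[(R3)] From $(m,a)_I$ and $(a,m)_J$ obtain $(0,0)_{I\sqcup J}$.
\item[(R4)] From $(m,a)_I$ obtain $(0,0)_{I\sqcup J}$, provided $m\neq0$, $J\neq\emptyset$, and no prime divides $m$ and all the $p_j$, $j\in J$. This costs $|m|$.
\end{enumerate}
Rules (R0), (R1) and (R3) are free. Let $c(p)$ be the least total cost of obtaining $(0,0)_{\{1,\dots,N\}}$. For instance, each condition in \eqref{vs} yields a derivation of cost $1$ that uses (R2) once and (R3) once.

\begin{thm}\label{thm1}
If $N\geq2$ and $\gcd(p)=1$ then
\[
c(p)\leq 42\,(2g(p)+N-2)\qquad\text{and}\qquad g(p)\leq 70\,N^2c(p)^6 .
\]
\end{thm}

So, for fixed $N$, a set of tuples has bounded genus iff it has bounded cost. By (R4) we have $c(p)\leq\min_ip_i$. Hence $g(p)$ is finite whenever $\gcd(p)=1$, and it is bounded in terms of $N$ and the {\it smallest} denominator.

\medskip
Call $p$ {\it paired} if its entries can be partitioned into coprime pairs, which is impossible for odd $N$. A paired tuple has $g(p)=0$: take a split union of Hopf links and tube their annuli together. For all other tuples there is an explicit lower bound. Let $\mc C\subset\mR^N$ be the set of vectors with entries in $\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$ that have at least one entry $\pm1$ and at most two nonintegral entries. This set is countable and compact. Define
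\[
\delta(p)=\min_{\gamma\in\mc C}|\gamma\cdot p| .
\]

\begin{thm}\label{thm2}
Let $N\geq3$.
\begin{enumerate}
\item If $p$ is not paired then $\delta(p)\leq168\,(2g(p)+N-2)$.
\item For each $\ve>0$ there is a constant $C=C(N,\ve)$ with the following property. For all large $H$, with at most $\ve H^N$ exceptions, each $p\in\{1,\dots,H\}^N$ with $\gcd(p)=1$ is either paired or satisfies
\[
H/C\leq g(p)\leq CH .
\]
\item For each $g\geq0$, infinitely many triples $p$ have $g(p)=g$.
\end{enumerate}
\end{thm}

In particular, the least genus asked for in \cite{EO} is unbounded, and typically it is comparable to the denominators themselves. The picture changes when $N$ grows with $H$, and it changes abruptly.

\begin{thm}\label{thm3}
Fix $\ve>0$ and choose $p\in\{1,\dots,H\}^N$ uniformly at random. Each of the following holds with probability tending to $1$ as $H\to\infty$.
\begin{enumerate}
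\item Let $3\leq N\leq(1-\ve)\log_3H$. For every $g\leq H^{\ve/5}$, the type $X_g(p)$ is geometrically realizable iff $p$ is paired, and no link exterior contains an incompressible surface of this type.
\item Let $N\geq(1+\ve)\log_3H$. Some link exterior contains an incompressible planar surface of type $X_0(p)$.
\end{enumerate}
\end{thm}

The last theorem shows that, unless $\mathrm P=\mathrm{NP}$, no polynomial time test extends \eqref{vs} to all $N$.

\begin{thm}\label{thm4}
For each fixed $g\geq0$ it is NP-hard to decide, given $N$ and the $p_i$ in binary, whether $X_g(p)$ is geometrically realizable.
\end{thm}

Embeddability of general triangulated 2-complexes in $\mS^3$ is decidable \cite{MSTW} and NP-hard \cite{MRST}. Theorem~\ref{thm4} concerns complexes made of a single surface, with a more concise input.

We do not obtain a closed formula for $g(p)$, even for triples, and the exponent $6$ in Theorem~\ref{thm1} is probably far from sharp. The method applies to surfaces dual to a nonzero cohomology class, so it says nothing about the separating planar surfaces of the cabling conjecture.

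\medskip
Section~\ref{pre} restates the problem in terms of the Thurston norm and records a standard consequence of the work of I.~Agol \cite{Ag} and M.~Lackenby \cite{La}. Section~\ref{jsj} analyzes the JSJ decomposition of a link exterior that carries a class of small norm, and proves Theorem~\ref{thm1}. Its framework is the theory of multilinks of D.~Eisenbud and W.~Neumann \cite{EN} (see also \cite{Bu}), and rules (R0)--(R3) are a form of their splice calculus. Theorems~\ref{thm2}--\ref{thm4} are proved in Section~\ref{geo}.

Two technical results are postponed to the end. Section~\ref{smallm} constructs the links needed for rule (R4). The idea of controlling boundary slopes through linking numbers, used there and in \S\ref{pf2}, comes from \cite{EO}. Section~\ref{count} counts the solutions of the Diophantine system found in Section~\ref{jsj}.

\section{Preliminaries}\label{pre}

Manifolds are compact and oriented, and cohomology has integer coefficients. We refer to \cite{Ha} for Seifert fibrations and the JSJ decomposition.

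Orient $L$ and let $\mu_i,\lambda_i$ be the standard meridian and longitude of $K_i$. A class $\phi\in H^1(X_L)$ is determined by its {\it multiplicities} $\phi(\mu_i)$, which are arbitrary integers: for a loop $\alpha\subset X_L$,
\begin{equation}\label{link}
\phi(\alpha)=\textstyle\sum_i\phi(\mu_i)\lk(\alpha,K_i).
\end{equation}
We call $\phi$ {\it admissible} for $p$ if, for each $i$, $|\phi(\mu_i)|=p_i$ and the restriction of $\phi$ to $\partial N(K_i)$ is primitive. By \eqref{link} this implies $\gcd(p)=1$.

A {\it signed sum} of $p$ is an expression $\sum_{i\in I}\pm p_i$ with nonempty {\it support} $I$.

\subsection{The Thurston norm}\label{norm}
For a surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. Let $M$ be a 3-manifold bounded by tori. The Thurston seminorm $x_M(\phi)$, or simply $x(\phi)$, is the least value of $\chi_-$ on surfaces dual to $\phi\in H^1(M)$ \cite{Th}. After capping off boundary circles with disks and annuli, we may and do assume that a minimizing surface meets each boundary torus in coherently oriented essential circles. We use three standard facts.
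\begin{enumerate}
\item[(N1)] If tori cut $M$ into pieces $M_i$ then $x_M(\phi)\leq\sum x_{M_i}(\phi)$. Equality holds if $M$ is irreducible and the tori are incompressible \cite[Proposition 3.5]{EN}.
\item[(N2)] If $M$ is Seifert fibered over an orientable orbifold $O$ with $\chi(O)<0$, and $f$ is a regular fiber, then $x_M(\phi)=|\phi(f)\,\chi(O)|$. If $\phi(f)\neq0$ then $\phi$ is dual to the fiber of a fibration over the circle, transverse to the Seifert fibers.
\item[(N3)] If $L$ is the split union of $L'$ and $L''$ then $x_{X_{L'}}(\phi)+x_{X_{L''}}(\phi)\leq x_{X_L}(\phi)$, where the multiplicities are kept. To see this, compress a minimizing surface along a splitting sphere.
\end{enumerate}

\begin{lem}\label{dict}
Let $N\geq2$. A surface of type $X_g(p)$ in $X_L$ is dual to an admissible class with $x(\phi)\leq2g+N-2$. Conversely, if $X_L$ has an admissible class $\phi$ then $g(p)\leq x(\phi)$.
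\end{lem}

\begin{proof}
The first claim is immediate. For the second, a minimizing surface has exactly one circle on each boundary torus. Discard its closed components. Each remaining component has genus at most its $\chi_-$. Tubing distinct components together preserves orientability and total genus, and eventually gives a spanning surface.
\end{proof}

\subsection{Hyperbolic manifolds}
Let $Y$ be a finite volume hyperbolic 3-manifold with disjoint embedded cusp neighborhoods, and measure lengths on their boundary tori. Two theorems of Agol and Lackenby are needed (\cite{Ag}, \cite{La}; see also \cite[Chapter 8]{Pu}).
\begin{enumerate}
\item[(AL1)] Filling some of the cusps along slopes of length greater than $6$ gives a boundary irreducible manifold other than $\mS^3$.
\item[(AL2)] The boundary circles of an essential surface $F\subset Y$ have total length at most $6|\chi(F)|$.
\end{enumerate}

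\begin{lem}\label{short}
Suppose that filling some cusps of $Y$ along slopes $\mu_1,\dots,\mu_r$ gives $\mS^3$ or a boundary reducible manifold. Then each $\phi\in H^1(Y)$ satisfies $|\phi(\mu_j)|\leq42\,x_Y(\phi)$ for some $j$.
\end{lem}

\begin{proof}
By Shimizu's lemma, the cusp neighborhoods whose shortest slopes have length $1$ have disjoint embedded interiors. Each of their boundary tori has area at least $\sqrt3/2$. By (AL1) some $\mu_j$ has length at most $6$. Take an essential minimizing surface $F$. The intersection number of two geodesics in a flat torus is at most the product of their lengths divided by the area. So (AL2) gives $|\phi(\mu_j)|\leq 6\cdot6|\chi(F)|\cdot2/\sqrt3\leq42\,x_Y(\phi)$.
\end{proof}

\subsection{Cabling}\label{cable}
A {\it frame} of a solid torus $V$ is a pair $\mu,\lambda\subset\partial V$, where $\lambda$ is any oriented longitude and $\mu$ is the meridian that positively links a core oriented like $\lambda$. If $\phi$ is defined on $\partial V$, we call $(\phi(\mu),\phi(\lambda))$ the {\it vector} of the framed solid torus. A change of longitude acts on the vector as in (R1).

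Let $V$ have vector $(m,a)$. Attach a collar $T^2\times[0,1]$ to $V$, and remove from it a neighborhood $V'$ of a circle $f=q\lambda-s\mu$ on the middle torus. What remains of the collar is the product of a pants and the circle $f$. The class $\phi$ extends over this product with any prescribed value $m'$ on the meridian of $V'$. On the outer torus the vector is then
\begin{equation}\label{jump}
(m,a)+m'(q,s).
\end{equation}
With $f$ as longitude, $V'$ has vector $(m',d)$, where $d=\phi(f)=qa-sm$. By (N2) the product has norm $|d|$. This is the meaning of rule (R2).

\section{Unsplittable links in $\mS^3$}\label{jsj}

\subsection{Solid tori in the JSJ decomposition}\label{tori}
Let $L$ be unsplittable with $N\geq3$, and let $\phi$ be admissible for $p$. The JSJ tori cut $X_L$ into {\it pieces}, each hyperbolic or Seifert fibered, and the fibers of adjacent Seifert pieces have distinct slopes. Write $x_Y=x_Y(\phi)$ for a piece $Y$, so that $\sum x_Y=x(\phi)$ by (N1).

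No piece is a solid torus or $T^2\times[0,1]$, and none contains a Klein bottle. So the base orbifold of a Seifert piece $Y$ is orientable with Euler characteristic at most $-1/6$. By (N2) its fiber $f$ satisfies
\begin{equation}\label{six}
|\phi(f)|\leq6x_Y .
\end{equation}

A {\it JSJ solid torus} is a solid torus $V\subset\mS^3$ that is either some $N(K_i)$, called a {\it leaf}, or is bounded by a JSJ torus. It contains a nonempty set of components of $L$, whose index set is denoted by $I(V)$. Let $x_V$ be the sum of the $x_Y$ over the pieces $Y\subset V$. Let $Y^+(V)$ be the piece outside $V$ that contains $\partial V$ and, if $V$ is not a leaf, let $Y^-(V)$ be the one inside. We call $V$ {\it small} if its meridian $\mu$ satisfies
\[
|\phi(\mu)|\leq42\,x_{Y^+(V)} .
\]

Some piece has only solid tori as complementary regions in $\mS^3$. To find it, start at any piece and keep moving into a complementary region that is not a solid torus. By Alexander's theorem the region left behind is a solid torus, so the walk never turns back and must stop. Fix such a piece and call it $Y^-(\mS^3)$.

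Let $W$ be $\mS^3$ or a JSJ solid torus other than a leaf. The {\it children} of $W$ are the complementary regions of $Y^-(W)$ in $W$ that are solid tori.

\begin{lem}\label{seif}
If no child of $W$ is small then $Y=Y^-(W)$ is a Seifert piece, $W$ is the union of $Y$ and the children, and the fibration of $Y$ extends to a Seifert fibration of $W$. Let $f$ be the fiber and $r$ the number of {\it regular children}, those whose core is a regular fiber. Then $r\geq1$ and $r\,|\phi(f)|\leq6x_Y$.
\end{lem}

\begin{proof}
Let $\wh Y$ be the union of $Y$ and the children. If $W=\mS^3$ then $\wh Y=\mS^3$. Otherwise the solid torus $W$ is the union of $\wh Y$ and some exteriors of nontrivial knots. These are boundary irreducible, so $\wh Y$ is boundary reducible.

By Lemma~\ref{short}, $Y$ is not hyperbolic. By \eqref{six}, the fiber is not the meridian of any child, so the fibration extends over $\wh Y$. A boundary reducible Seifert manifold is a solid torus, hence $\wh Y=W$ in all cases.

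A Seifert fibration of a solid torus has at most one singular fiber, and one of $\mS^3$ has at most two. So the base $O$ of $Y$ satisfies $-\chi(O)=r-1/\alpha-1/\beta$ for some $\alpha,\beta\in\{1,2,\dots,\infty\}$. This number is positive, which forces $r\geq1$ and $-\chi(O)\geq r/6$. Now apply (N2).
\end{proof}

In the situation of the lemma, the classification of these fibrations gives a decomposition
\begin{equation}\label{dec}
W=V_0\cup(T^2\times[0,1])\qquad\text{or}\qquad W=\mS^3=V_0\cup(T^2\times[0,1])\cup V_0' .
\end{equation}
Each of $V_0,V_0'$ either is a child with singular core or lies in $Y$. The regular children are neighborhoods of parallel circles on the middle torus, whose slope $f$ is not a meridian of $V_0$ or $V_0'$.

\subsection{Proof of Theorem~\ref{thm1}}

\subsubsection{The lower bound on the genus}
By Lemma~\ref{dict} it suffices to show that $c(p)\leq42\,x(\phi)$ for every link $L$ and every admissible class $\phi$. We induct on $N$.

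If $N\leq2$ then $\gcd(p)=1$ and one use of (R3) gives $c(p)=0$. If $L$ is split then the classes induced on the two parts are admissible, and we conclude by (N3), induction and (R3). So we may assume the setting of \S\ref{tori}.

\medskip
{\it Claim: Let $V$ be a JSJ solid torus that properly contains no small one, and let $(m,a)$ be its vector in some frame. Then $(m,a)_{I(V)}$ can be obtained at cost at most $6x_V$.}

For a leaf this is (R0). Otherwise use \eqref{dec}. The symbol of $V_0$ is available by (R0) or by induction on inclusion. By induction so are the symbols $(m',\phi(f))$ of the $r$ regular children. By \S\ref{cable}, $r$ uses of (R2) give the symbol of $V$, at an additional cost of $r|\phi(f)|\leq6x_{Y^-(V)}$. The claim follows.

\medskip
If no JSJ solid torus is small, apply the same argument to $W=\mS^3$ and finish with (R3) along $\partial V_0'$. This gives $c(p)\leq6x(\phi)$.

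Otherwise let $V$ be a small JSJ solid torus, minimal under inclusion. Put $I=I(V)$ and let $J$ be its complement. Let $(m,a)$ be the vector of $V$ for the preferred longitude, so that $(m,a)_I$ costs at most $6x_V$.

\medskip
{\bf Case 1:} $J=\emptyset$. Then $a=0$ by \eqref{link}, and we apply (R3) with $(0,m)_\emptyset$.

\medskip
{\bf Case 2:} $J\neq\emptyset$ and $m\neq0$. For $j\in J$, formula \eqref{link} expresses $\phi(\lambda_j)$ as an integral combination of $m$ and the $p_i$, $i\in J$. Since $\phi(\lambda_j)$ is coprime to $p_j$, no prime divides all these numbers. So (R4) applies, and $c(p)\leq6x_V+42x_{Y^+(V)}\leq42x(\phi)$.

\medskip
{\bf Case 3:} $J\neq\emptyset$ and $m=0$. Here $V$ is not a leaf. The fiber of $Y^-(V)$ has $\phi(f)=qa$ with $q\neq0$, so $|a|\leq6x_V$.

As $m=0$, the restriction of $\phi$ to the outside of $V$ extends over the whole solid torus $V$. This gives an admissible class for the sublink indexed by $J$, of norm at most $x(\phi)-x_V$ by (N1). By induction $(0,0)_J$ has a derivation of cost at most $42(x(\phi)-x_V)$.

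That derivation uses some given symbol $(\pm p_j,b)_{\{j\}}$, since the symbols $(0,*)_\emptyset$ produce only symbols of the same form. A primitive linear form on $\mZ^2$ takes each integer value on some primitive vector. So (R2) combines this symbol with $(0,a)_I$, at cost $|a|$, into $(\pm p_j,b)_{\{j\}\sqcup I}$. The rest of the derivation goes through unchanged. The total cost is at most $42(x(\phi)-x_V)+12x_V\leq42x(\phi)$.

\subsubsection{The upper bound on the genus}
A {\it model} of $(m,a)_I$ is a framed solid torus containing a link indexed by $I$, together with a class on the exterior of that link in the solid torus. The class must have vector $(m,a)$, multiplicities $\pm p_i$, and primitive restriction to each $\partial N(K_i)$. We build models along a derivation of cost $c(p)$, estimating their norms by (N1).

The symbols in (R0) have models of norm $0$, and (R1) is a change of frame. For (R2), glue the two models to the product in \S\ref{cable}. This adds at most $|d|$ to the sum of their norms.

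For (R3), glue the two models by exchanging meridian and longitude. The result is a link in $\mS^3$ with an admissible class. Any such link gives a model with vector $(0,0)$ and no larger norm: remove a small unknotted solid torus from a ball that misses the link and a minimizing surface.

For (R4), negate the class if necessary so that $m>0$. Proposition~\ref{stop}, applied to $m$, $a$ and the $p_j$ with $j\in J$, gives a link with a component $K_0$ whose neighborhood has vector $(m,a)$ in a suitable frame. Replace $N(K_0)$ by the model of $(m,a)_I$. We again obtain a link in $\mS^3$ with an admissible class, and since $|J|<N$ the norm grows by at most $70N^2m^6$.

Thus a step of cost $t$ adds at most $70N^2t^6$ to the norm. The last model has vector $(0,0)$, so its class extends by zero when the solid torus is embedded in $\mS^3$. We obtain an admissible class of norm at most $70N^2c(p)^6$, and Lemma~\ref{dict} applies. \hfill\qed

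\subsection{Chains}\label{chains}
Let $B\geq1$ and $S_1,\dots,S_k$ be integers, with $k\geq1$. A {\it $B$-chain over} $S_1,\dots,S_k$ consists of integer vectors $(m_t,a_t)$ for $0\leq t\leq k$ and $(q_t,s_t)$ for $1\leq t\leq k$, with $q_t\geq1$, such that
\begin{enumerate}
\item[(C1)] $(m_t,a_t)=(m_{t-1},a_{t-1})+S_t\,(q_t,s_t)$,
\item[(C2)] $d_t=q_ta_t-s_tm_t=q_ta_{t-1}-s_tm_{t-1}$ satisfies $0<|d_t|\leq B$,
\item[(C3)] $\Delta_t=q_ts_{t+1}-q_{t+1}s_t\neq0$ for $1\leq t<k$.
\end{enumerate}
Solving for $m_t$ in the equations for $d_t$ and $d_{t+1}$ gives, for $1\leq t<k$,
\begin{equation}\label{key}
\Delta_tm_t=q_{t+1}d_t-q_td_{t+1},\qquad\text{hence}\qquad|\Delta_tm_t|\leq B(q_t+q_{t+1}).
\end{equation}
A chain with all $s_t\neq0$ can be {\it reversed}: read it backwards, exchange the two coordinates of every vector, and adjust the signs of $S_t$ and $(q_t,s_t)$.

\begin{prop}\label{chain}
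Let $L$ be unsplittable with $N\geq3$, and let $\phi$ be admissible for $p$. Suppose that $\max(1,42x(\phi))\leq B<\min_ip_i$. Then there is a $B$-chain over signed sums $S_1,\dots,S_k$ of $p$ with disjoint supports, in which either $m_0=0$, or $m_0=\pm p_j$ and $q_1\geq2$. Moreover one of the following holds:
\begin{enumerate}
\item[(a)] $|m_k|\leq B$,
\item[(b)] $|a_k|\leq B$ and $s_k\neq0$,
\item[(c)] $m_0=\pm p_j$, $a_k=\pm p_l$, $|s_k|\geq2$, and all $s_t\neq0$.
\end{enumerate}
The indices $j,l$ are distinct and lie outside the supports. For each $t$, the components in the support of $S_t$ are parallel circles on a torus, each parallel to the fiber $f_t$ of a Seifert piece adjacent to all of them. When they are oriented like $f_t$, their multiplicities are the terms of $S_t$.
\end{prop}

\begin{proof}
Call a JSJ solid torus $V$ {\it marked} if it is small, or if it is not a leaf and $Y^+(V)$ is a Seifert piece whose fiber is a longitude of $V$. No leaf is marked, because $p_i>B$. Let $W$ be a minimal marked solid torus, or $W=\mS^3$ if none is marked.

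Lemma~\ref{seif} applies to $W$, and all the regular children are leaves. If $V_0$ or $V'_0$ in \eqref{dec} is a child other than a leaf, the same is true of it, and we repeat. We obtain concentric tori $T_0,\dots,T_k$ in $W$, where $T_1,\dots,T_{k-1}$ are JSJ tori. Between $T_{t-1}$ and $T_t$ the link consists of a nonempty family of parallel circles $f_t=q_t\lambda-s_t\mu$. Here $\mu,\lambda$ is a frame of the solid torus bounded by $T_0$, carried over to all the $T_t$. That solid torus either misses $L$ or is a leaf with singular core. If $W\neq\mS^3$ then $T_k=\partial W$. If $W=\mS^3$ then the solid torus beyond $T_k$ also misses $L$ or is a leaf with singular core.

If $W\neq\mS^3$ then all $q_t\neq0$ by \eqref{dec}. If $W=\mS^3$ then $q_1\neq0$, and $q_t=0$ for some $t\geq2$ would make the solid torus inside $T_{t-1}$ small by \eqref{six}. So again all $q_t\neq0$, and by symmetry all $s_t\neq0$.

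Orient $f_t$ so that $q_t\geq1$. Let $(m_t,a_t)$ be the vector on $T_t$, and let $S_t$ be the sum of the multiplicities in the $t$th family. Then (C1) is \eqref{jump}. The number $d_t=\phi(f_t)$ is coprime to some $p_i\geq2$, so (C2) follows from \eqref{six}. Condition (C3) holds because the fibers of adjacent pieces differ.

If $W$ is small then (a) holds. If $W$ is marked for the other reason, take $\lambda$ to be the fiber of $Y^+(W)$, and (b) holds. Finally let $W=\mS^3$. If one of the two end solid tori misses $L$, number the tori so that it lies beyond $T_k$. Then $a_k=0$ and (b) holds. Otherwise (c) holds.
\end{proof}

\begin{lem}\label{delta}
In Proposition~\ref{chain} there are an index $t$ and a vector $\gamma\in\mc C$ such that $|\gamma\cdot p|\leq4B$ and the entries $\pm1$ of $\gamma$ are exactly the coefficients of $S_t$.
\end{lem}

\begin{proof}
Choose $t$ with $q_t$ maximal. By (C1),
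\[
S_t+m_{t-1}/q_t-m_t/q_t=0 .
\]
If $t>1$ then $|m_{t-1}/q_t|\leq2B$ by \eqref{key}. If $t=1$ then this term is $0$ or $\pm p_j/q_1$.

Likewise $|m_t/q_t|\leq2B$ if $t<k$, or if $t=k$ and (a) holds. In the remaining cases $m_k/q_k=a_k/s_k-d_k/(q_ks_k)$. This has absolute value at most $2B$ in case (b), and lies within $B$ of $\pm p_l/s_k$ in case (c). Dropping the bounded terms leaves an expression $\gamma\cdot p$ as required.
\end{proof}

The next result removes the hypothesis that $L$ is unsplittable.

\begin{lem}\label{block}
Let $F\subset X_L$ have type $X_g(p)$, with $N\geq3$ and all $p_i\geq2$. Suppose that $p$ is not paired or that $F$ is incompressible. Then some unsplittable sublink with at least $3$ components has an admissible class of norm at most $2g+N-2$.
\end{lem}

\begin{proof}
If $F$ is incompressible then a splitting sphere could be surgered off $F$. This is impossible as $F$ is connected, so $L$ itself is unsplittable.

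Otherwise write $L$ as a split union of unsplittable links. By Lemma~\ref{dict} and (N3), each has an admissible class of norm at most $2g+N-2$. So none is a knot, and those with two components have coprime multiplicities. As $p$ is not paired, one of them has at least $3$ components.
\end{proof}

\section{Geometric realizations}\label{geo}

\subsection{Two constructions}\label{two}
Let $l_{ij}=l_{ji}\geq0$ be integers, for $i\neq j$. Take disjoint oriented disks $D_i\subset\mS^3$, and join $\partial D_i$ to $\partial D_j$ by $l_{ij}$ arcs. Choose all these arcs disjoint, with interiors missing the disks. Push fingers of the two disks along each arc until they form a positive clasp. The boundary circles form a {\it clasp link} with linking numbers $l_{ij}$, in which $D_i$ meets the $j$th component $l_{ij}$ times. So the class with multiplicities $r_i\geq0$ satisfies
\begin{equation}\label{clasp}
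x(\phi)\leq\textstyle\sum_{i\neq j}r_i\,l_{ij}.
\end{equation}

The second construction produces planar surfaces.

\begin{lem}\label{planar}
If some signed sum of $p$ equals $1$ then there is a link whose exterior fibers over the circle with fiber of type $X_0(p)$.
\end{lem}

\begin{proof}
Let $I$ be the support of the sum and put $a=\sum_{j\notin I}p_j$. Let $\mS^3=V\cup V'$ be a genus one Heegaard splitting, and frame $V$ by $\mu$ and its preferred longitude $\lambda$.

For $j\notin I$, take the $K_j$ to be parallel copies of $\mu$ pushed into $V'$, with multiplicities $p_j$. For $i\in I$, take the $K_i$ to be parallel copies of the longitude $f=\lambda+(1-a)\mu$ pushed into $V$, with the terms of the signed sum as multiplicities. Then $\phi(\mu)=1$ and $\phi(\lambda)=a$, so $\phi(f)=1$.

Each of $X_L\cap V$ and $X_L\cap V'$ is the product of a planar surface and a circle on which $\phi$ equals $1$. So each fibers with a connected planar fiber dual to $\phi$, having one circle on every boundary torus. The two fibrations fit together along $\partial V$.
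\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{pf2}

(1) We may assume that $g(p)$ is finite. Let $B=42(2g(p)+N-2)$. If some $p_i\leq B$ then $\delta(p)\leq B$. Otherwise Lemma~\ref{block}, Proposition~\ref{chain} and Lemma~\ref{delta} give $\delta(p)\leq4B$.

\medskip
(2) The function $\delta$ on $\mR^N$ is Lipschitz and homogeneous, and its zero set is a countable union of hyperplanes. So for some $\eta>0$ the set $\{\delta\leq2\eta\}\cap[0,1]^N$ has measure less than $\ve/2$. For large $H$, at most $\ve H^N/2$ tuples then have $\delta(p)\leq\eta H$. Part (1) gives the lower bound for the others.

For the upper bound, fix $z>8N/\ve$ and let $M$ be the product of the primes up to $z$. Consider a residue class modulo $M$ that contains a tuple $p$ with $\gcd(p)=1$. For each prime $\ell\leq z$ pick an index $i(\ell)$ with $\ell\nmid p_{i(\ell)}$. Choose positive integers $l_{ij}=l_{ji}$ that are congruent to $1$ modulo $\ell$ if $i(\ell)\in\{i,j\}$, and to $0$ otherwise. Choosing them one at a time, we may also arrange that no prime greater than $z$ divides two of them.

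For each $p$ in the residue class, give the clasp link the multiplicities $p_i$. Then $\phi(\lambda_j)=\sum_il_{ij}p_i$, and no prime up to $z$ divides both $p_j$ and $\phi(\lambda_j)$. If $\phi$ is admissible then $g(p)\leq CH$ by \eqref{clasp} and Lemma~\ref{dict}. One constant $C$ serves for the finitely many residue classes.

If $\phi$ is not admissible then some prime $\ell\in(z,H]$ divides both $p_j$ and $\phi(\lambda_j)$, for some $j$. As $N\geq3$, some coefficient $l_{ij}$ is invertible modulo $\ell$. So for given $j,\ell$ this happens for at most $(H/M+1)^{N-2}(H/(M\ell)+1)^2$ tuples in the class. There are $o(H)$ primes up to $H$. Summing over $j$, $\ell$ and the residue classes, we lose at most $(2N/z+o(1))H^N\leq\ve H^N/2$ tuples.

\medskip
(3) Let $d=2g+1$ and $p=(u,w,u+w+d)$, where $u\equiv w\equiv1\bmod d$. We show that $g(p)=g$ if $u$ is large and $w/u$ is close enough to $\sqrt2$.

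Give three fibers of the Hopf fibration the multiplicities $-u$, $-w$ and $u+w+d$. Their exterior is the product of a pants and a circle $f$ with $\phi(f)=d$, and $d$ is coprime to each $p_i$. So $\phi$ is admissible. By (N2) it is dual to a connected fiber with $3$ boundary circles and Euler characteristic $-d$. Hence $g(p)\leq g$.

Suppose that $g(p)<g$. By Lemma~\ref{block} some unsplittable link has an admissible class with $x(\phi)<d$. Apply Lemma~\ref{delta} with $B=42d$. The only vectors of $\mc C$ orthogonal to $\theta=(1,\sqrt2,1+\sqrt2)$ are $\pm(1,1,-1)$. They are isolated in the compact set $\mc C$, so $|\gamma\cdot\theta|$ is bounded away from $0$ on the rest of $\mc C$. As $p/u$ is close to $\theta$ and $u$ is large, the vector in Lemma~\ref{delta} is $\pm(1,1,-1)$.

So $S_t=\pm d$, and all three components are parallel to the fiber $f_t$ of a Seifert piece $Y$ adjacent to them. They have the same linking number with $f_t$, so by \eqref{link} the nonzero integer $\phi(f_t)$ is a multiple of $d$. The base of $Y$ has at least $3$ boundary circles. Hence $x(\phi)\geq x_Y\geq d$ by (N2), a contradiction. \hfill\qed

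\subsection{Proof of Theorem~\ref{thm3}}

(1) Let $B=\lfloor H^{\ve/4}\rfloor$, so that $42(2g+N-2)\leq B$ for large $H$ and all $g\leq H^{\ve/5}$. A signed sum takes any given value with probability at most $1/H$. So outside an event of probability at most $3^N(8B+1)/H=o(1)$, every signed sum has absolute value greater than $4B$. In particular all $p_i>4B$.

By Lemma~\ref{block} it suffices to show that a chain as in Proposition~\ref{chain}, with all $|S_t|>4B$, exists with probability $o(1)$. Chains of type (a) or (b) fall under Proposition~\ref{cnt}(1). A chain of type (c) falls under Proposition~\ref{cnt}(2) unless some $|m_t|$ or $|a_t|$ is at most $2B$. In that event, reverse it if necessary and truncate it, so that it falls under Proposition~\ref{cnt}(1). In that case $m_0\neq0$, so $m_0=\pm p_j$.

For given $k$ there are at most $(2k+1)^N\leq3^{kN}$ choices of supports and signs, and at most $N^2$ choices of $j,l$. Once these are fixed, $S_1,\dots,S_k,p_j,p_l$ are independent. Given the values $S_t$, Proposition~\ref{cnt} bounds the probability of each of the two kinds of chain by $\prod_tA/|S_t|$, where $A=B^3H^{o(1)}$. The expectation of $1/|S_t|$ on the event $S_t\neq0$ is at most $2(1+\log NH)/H$. So the total probability is at most
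\[
2N^2\sum_{k\geq1}\left(\frac{3^NA\cdot2(1+\log NH)}{H}\right)^k\leq H^{-\ve/4+o(1)} .
\]

(2) X.~Chen, Y.~Jin, T.~Randolph and R.~Servedio \cite{CJRS} proved the following. If $\ve'>0$ is fixed, $M\leq3^{(1-\ve')n}$ and $\tau$ is an integer with $|\tau|=o(Mn)$, then a uniformly random vector in $\{0,\dots,M-1\}^n$ has a signed sum equal to $\tau$ with probability $1-e^{-\Omega(n)}$.

Apply this to the first $n=\lceil(1+\ve)\log_3H\rceil$ entries of $p$, with $M=H+1$ and $\tau=1$. Excluding zero entries changes the probability by $O(n/H)$. Fibers are incompressible, so Lemma~\ref{planar} completes the proof. \hfill\qed

\subsection{Proof of Theorem~\ref{thm4}}
We reduce from the NP-complete subset sum problem \cite{Ka}: given integers $w_1,\dots,w_n,T$, is $\sum w_iy_i=T$ for some $y_i\in\{0,1\}$?

\medskip
{\bf (I):} Take three copies of each of the variables $z,y_1,\dots,y_n,u_1,\dots,u_n$, the first variable being a copy of $z$. Their number $N=3(2n+1)$ is odd. Let $A=(A_{ri})$, $0\leq r<R$, be the integer matrix of the homogeneous system which says that the three copies of each variable agree, that $u_i=2y_i-z$, and that $\sum w_iy_i=Tz$.

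A solution in $\mc C$ has no nonintegral entry, since such an entry would occur three times. If $z=0$ then all entries vanish, which is not allowed. So, up to sign, $z=1$ and $y_i\in\{0,1\}$. Hence $A\gamma=0$ has a solution $\gamma\in\mc C$ iff the instance is solvable.

\medskip
{\bf (II):} Let $\theta=2^{1/R}$, $b_i=\sum_rA_{ri}\theta^r$ and $D=2\sum_{r,i}|A_{ri}|$. For $\gamma\in\mc C$ we have $\gamma\cdot b=0$ iff $A\gamma=0$. If $\gamma$ has common denominator $Q$, then $Q\gamma\cdot b$ is an algebraic integer of degree at most $R$ whose conjugates have absolute value at most $QD$. So $\gamma\cdot b=0$ or $|\gamma\cdot b|\geq(QD)^{-R}$.

Put $\eta_0=D^{-R}$ and $\eta_j=(4D^3/\eta_{j-1}^2)^{-R}$ for $j=1,2$. Suppose that the instance is unsolvable. By induction on $j$, each $\gamma\in\mc C$ with $j$ nonintegral entries has $|\gamma\cdot b|\geq\eta_j$. Indeed, if some denominator exceeds $2D/\eta_{j-1}$, then replacing that entry by $0$ changes $\gamma\cdot b$ by at most $\eta_{j-1}/2$. Otherwise $Q\leq(2D/\eta_{j-1})^2$. Thus $\delta(b)\geq\eta_2$.

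\medskip
{\bf (III):} Let $M=\lceil(168(2g+N)+2D)/\eta_2\rceil$. Let $p'_i=\sum_rA_{ri}\lfloor M\theta^r\rfloor$, with $1$ added when $i=1$, and set $p_i=|p'_i|$. These numbers can be computed in polynomial time, and $\sum_i|p'_i-Mb_i|\leq D$. No column of $A$ vanishes, so $|b_i|\geq\eta_0$ and all $p_i\geq2$.

If the instance is solvable, a solution $\gamma$ with $\gamma_1=1$ has $\gamma\cdot p'=1$. Then $g(p)=0$ by Lemma~\ref{planar}. If it is unsolvable then $\delta(p)=\delta(p')\geq M\eta_2-D>168(2g+N)$. As $N$ is odd, Theorem~\ref{thm2}(1) gives $g(p)>g$. \hfill\qed

\section{Links with a component of small multiplicity}\label{smallm}

The point of the next result is that the bound does not involve the $p_j$.

\begin{prop}\label{stop}
Let $m,p_1,\dots,p_n$ be positive integers with no common prime factor, where $n\geq1$, and let $a\in\mZ$. There are a link $K_0\sqcup\cdots\sqcup K_n\subset\mS^3$ and a class $\phi$ with multiplicities $m,p_1,\dots,p_n$, primitive on $\partial N(K_j)$ for each $j\geq1$, such that
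\[
\phi(\lambda_0)\equiv a\bmod m\qquad\text{and}\qquad x(\phi)\leq70(n+1)^2m^6 .
\]
\end{prop}

\begin{proof}
We surround each $K_j$ by cables of multiplicity $m$ that cancel most of $p_j$, link the resulting solid tori, and band all the cables into one component.

\medskip
{\bf (I):} {\it Claim: For each $j\geq1$ there is a framed solid torus $V_j$ containing its core $K_j$ and $h_j\in\{1,2\}$ parallel cables, and a class on their exterior in $V_j$ with the following properties. It has multiplicity $p_j$ on $K_j$ and $m$ on each cable, it is primitive on $\partial N(K_j)$, its norm is at most $4m$, and the vector $(r_j,c_j)$ of $V_j$ satisfies $1\leq r_j\leq4m^2$ and $r_j\equiv p_j\bmod m$.}

Choose $h_j$ so that $p_j$ and $M=h_jm$ have different $2$-adic valuations. Put $e=\gcd(p_j,M)$, $P=p_j/e$ and $Q=M/e$. Then $P,Q$ are coprime and exactly one of them is even.

There is an integer $y$ such that both $y$ and $b=Py-Q$ are coprime to $e$. Indeed, an odd prime excludes at most two residues of $y$, and an odd $y$ makes $b$ odd. As $b$ is also coprime to $P$, the vectors $v=(p_j,b)$ and $u=(e,y)$ are primitive, and $\det(v,u)=M$.

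Complete $u$ to a basis $u,w$ of $\mZ^2$ with $\det(w,u)=-1$. Then $v+Mw=ku$ for some integer $k$. Adding a multiple of $u$ to $w$, we may assume that $1\leq k\leq M$.

Give $N(K_j)$ the vector $v$ and apply \S\ref{cable} $h_j$ times, with $(q,s)=w$ and $m'=m$. The resulting vector is $ku$, so $r_j=ke\leq4m^2$. On the cabling longitude the class takes the value $d_j=\det(w,v)=-k$. So the norm is at most $h_jk\leq4m$.

\medskip
{\bf (II):} Put $r_0=m$ and $c_0=a-\sum_jh_jd_j$. {\it Claim: There are integers $l_{ij}=l_{ji}$ with $0\leq l_{ij}<r_ir_j$ such that}
\[
\textstyle\sum_{i\neq j}l_{ij}r_i\equiv c_j\bmod r_j\qquad(0\leq j\leq n).
\]

It suffices to solve these congruences at one prime $\ell$ at a time. As $\gcd(r_0,\dots,r_n)=1$, some $r_i$ is prime to $\ell$, and the $i$th congruence is vacuous at $\ell$. Modulo a high power of $\ell$, take $l_{ij}=c_j/r_i$ for $j\neq i$, and take all other unknowns to be $0$. Finally, reducing $l_{ij}$ modulo $r_ir_j$ affects none of the congruences.

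\medskip
{\bf (III):} Let $C_0\sqcup\cdots\sqcup C_n$ be the clasp link of \S\ref{two} with these linking numbers and with multiplicities $r_j$. By \eqref{clasp} its norm is at most $64n(n+1)m^6$. By (II), $N(C_j)$ has vector $(r_j,c_j)$ in a suitable frame, so for $j\geq1$ we can replace it by $V_j$. This adds at most $4nm$ to the norm.

The new link consists of $K_1,\dots,K_n$ and at most $2n+1$ components of multiplicity $m$. The values of the class on longitudes of the latter add up, modulo $m$, to $c_0+\sum h_jd_j=a$.

\medskip
{\bf (IV):} {\it Claim: Two components $K,K'$ of multiplicity $m$ can be replaced by a band sum $K''$ of multiplicity $m$, so that the norm grows by at most $m$, the class is unchanged on the other boundary tori, and $\phi(\lambda'')\equiv\phi(\lambda)+\phi(\lambda')\bmod m$.}

By V.~Turaev's lemma \cite[Lemma 1.2 and its proof]{Tu}, a minimizing surface has a union of components $F_0$, with connected complement, such that some union $F$ of parallel copies of the components of $F_0$ is again minimizing for the same class. So there is an arc from $\partial N(K)$ to $\partial N(K')$ that misses $F$.

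Extend $F$ radially into $N(K)$ and $N(K')$, so that $m$ coherently oriented sheets meet along each of $K,K'$. Extend each end of the arc to the knot, between two sheets. Let $K''$ be the oriented band sum along a thin band following this arc.

Take $m$ parallel copies of the band. At each end, join them to the $m$ sheets in nested order. This gives an embedded oriented surface in the new link exterior, with multiplicity $m$ at $K''$. It is obtained from $F$ by attaching $m$ one-handles, so $\chi_-$ grows by at most $m$. Nothing changes near the other components. The congruence follows from \eqref{link}, since linking numbers with the other components add.

\medskip
Applying (IV) at most $2n$ times produces $K_0$. The final norm is at most $64n(n+1)m^6+6nm\leq70(n+1)^2m^6$.
\end{proof}

\section{Counting chains}\label{count}

Let $1\leq B\leq H$ be integers and let $\Lambda=1+\log H$. Let $\tau$ be the largest number of positive divisors of a positive integer up to $2H^2$. By the divisor bound $\tau=H^{o(1)}$, so
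\[
A=100\,B^3\tau\Lambda^2=B^3H^{o(1)} .
\]

\begin{prop}\label{cnt}
Fix integers $S_1,\dots,S_k$ with $|S_t|>4B$, put $\Pi=\prod_tA/|S_t|$, and consider the $B$-chains over $S_1,\dots,S_k$.
\begin{enumerate}
\item Those with $|m_k|\leq2B$, or with $|a_k|\leq B$ and $s_k\neq0$, all have $m_0\neq0$. They produce at most $H\,\Pi$ values $m_0\in[-H,H]$.
\item Those with all $s_t\neq0$ and all $|m_t|,|a_t|>2B$ produce at most $H^2\,\Pi$ pairs $(m_0,a_k)\in[-H,H]^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For the counts, it suffices to bound by $\Pi$ the sum of $1/|m_0|$ over the values in (1), and the sum of $1/|m_0a_k|$ over the pairs in (2).

\medskip
{\bf (I):} {\it Claim: If $t\geq1$ and $|m_t|\leq2Bq_t$ then $|m_{t-1}|\geq|S_t|q_t/2>2Bq_t$. If moreover $t\geq2$ then $q_{t-1}>q_t$.}

The first assertion follows from (C1), and the second then follows from \eqref{key}.

\medskip
{\bf (II):} {\it Claim: Fix $t$ and the triple $(m_{t-1},q_t,d_t)$, with $m_{t-1}\neq0$. Consider the chains having this triple and, if $t\geq2$, satisfying $q_{t-1}\geq q_t$. They all have $|m_0|\geq|m_{t-1}|$, and the sum of $1/|m_0|$ over their values $m_0\in[-H,H]$ is at most}
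\[
\frac1{|m_{t-1}|}\prod_{u<t}\frac A{|S_u|}.
\]

For $u=t-1,\dots,1$ in turn we have $q_u\geq q_{u+1}$, so $|\Delta_um_u|\leq2Bq_u$ by \eqref{key}. Hence (I) applies to $u$. It allows the descent to continue, and it gives
\[
|m_{u-1}|\geq\frac{|S_u|}{4B}\,|\Delta_u|\,|m_u|\geq|\Delta_u|\,|m_u| .
\]
In particular $|\Delta_u|\leq H$ when $|m_0|\leq H$. By \eqref{key} and (C1), the triple $(m_{u-1},q_u,d_u)$ is determined by the triple $(m_u,q_{u+1},d_{u+1})$ and the nonzero integers $d_u,\Delta_u$. Summing over these two integers contributes a factor of at most $2B\cdot2\Lambda\cdot4B/|S_u|\leq A/|S_u|$.

\medskip
{\bf (III):} {\it Proof of (1).} Suppose first that $|m_k|\leq2B$. Then (I) applies to $t=k$, and $(m_k,d_k,q_k)$ determines the triple $(m_{k-1},q_k,d_k)$. The sum of $1/|m_{k-1}|$ over such triples with $|m_{k-1}|\leq H$ is at most $5B\cdot2B\cdot2\Lambda/|S_k|$.

Now suppose that $|m_k|>2B$, $|a_k|\leq B$ and $s_k\neq0$. From $s_km_k=q_ka_k-d_k$ we get $a_k\neq0$ and $|s_km_k|\leq2Bq_k$. So (I) applies again and gives $|m_{k-1}|\geq|S_ks_km_k|/(4B)$. This time the triple is determined by $(a_k,d_k,s_k,m_k)$, and the sum is at most $(2B)^2(2\Lambda)^2\cdot4B/|S_k|$.

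The two bounds add up to at most $A/|S_k|$. Now (II), with $t=k$, gives (1).

\medskip
{\bf (IV):} {\it Proof of (2).} Let $t$ be the largest index such that $t=1$ or $q_{t-1}\geq q_t$. If $t<k$ then $q_{t+1}>q_t$, and we claim that $|s_{t+1}|\geq|s_t|$. Otherwise
\[
|\Delta_t|\geq q_{t+1}|s_t|-q_t|s_{t+1}|\geq q_{t+1},
\]
and \eqref{key} would give $|m_t|\leq2B$.

So (II) applies both to the chain and to its reverse, starting from the $t$th step. Write $(m,a,q,s,d,S)=(m_{t-1},a_t,q_t,s_t,d_t,S_t)$. It remains to sum $1/|ma|$ over the possible values of $(m,a,q,s,d)$, where $0<|m|,|a|\leq H$ and
\[
qa-sm-Sqs=d .
\]
Dividing by $qs$ shows that $|m|\geq|S|q/3$ or $|a|\geq|Ss|/3$. In the first case $q\leq H$, and $s$ divides the nonzero integer $qa-d=sm_t$, which has absolute value at most $2H^2$. So each $(a,q,d)$ allows at most $2\tau$ values of $s$, and these determine $m$. The sum is then at most $2B\cdot2\tau\cdot2\Lambda\cdot3\Lambda/|S|$. The second case is symmetric, using $sm+d=qa_{t-1}\neq0$.

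The $t$th step therefore contributes a factor of at most $48B\tau\Lambda^2/|S_t|\leq A/(2|S_t|)$. By the proof of (II), each other step contributes at most $16B^2\Lambda/|S_u|\leq A/(2|S_u|)$. Summing over the $k$ possible indices $t$ gives at most $k2^{-k}\Pi\leq\Pi$.
\end{proof}

\end{document}
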